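\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[author-year]{amsrefs}

\title{An Exact Coupling, and the Lower Envelope of Gaussian Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian extremes, records, exact coupling, integral tests,
the Darling--Erd\H{o}s theorem}
\subjclass[2020]{60G70, 60G15, 60F15, 60G30}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{CP}{The Coupling Problem}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\bP}{\bar{\Phi}}
\newcommand{\tH}{\tilde{H}}

\begin{document}
\begin{abstract}
Consider a stationary Gaussian sequence whose correlations $r_n$ satisfy Berman's condition. We prove that its running maximum can be coupled to agree eventually with that of an i.i.d.\ sequence if and only if $\sum_n r_n^2(\log n)^3/n<\infty$. Otherwise, the two running maxima have mutually singular laws. In continuous time, we obtain the integral test for the lower envelope of the maximum of a stationary Gaussian process. It requires only continuity of the paths and a logarithmic rate of decay of the correlations, and that rate is optimal.
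\end{abstract}
\maketitle

\section{Introduction and Main Results}

Let $\{X_n\}_{n=1}^\infty$ be a stationary Gaussian sequence with mean zero and variance one, and define
\begin{equation}
 r_n:=\E[X_1X_{n+1}]\quad\text{and}\quad M_n:=\max_{1\le k\le n}X_k .
\end{equation}
A classical theorem of \ocite{berman} states that $M_n$ has the same Gumbel limit law as in the independent case, provided that
\begin{equation}\label{berman}
 \lim_{n\to\infty}r_n\log n=0.
\end{equation}
(We write $\ln$ for the natural logarithm, and $\log x:=\ln\max(x,e)$.)

A limit law says little about the trajectory of the maximum. \ocite{DE} asked for almost-sure counterparts of their limit law for the maximum of normalized sums. \ocite{KL} answered them by coupling the running maximum of the Ornstein--Uhlenbeck (OU) process with that of an i.i.d.\ sequence. Their construction cuts the path into independent pieces, and they observe at the end of their paper that it seems to need the Markov property.

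For Gaussian sequences, \ocite{haiman} and \ocite{HP} have found sufficient conditions for the records, and more generally the $J$ upper order statistics, to be eventually identical to those of an i.i.d.\ sequence. As far as we know, all such conditions demand polynomial decay of $r_n$. Under logarithmic decay there are upper-class tests \cite{PQ} and laws of the iterated logarithm \cites{pickands,MU76}. For the limit laws that arise when \eqref{berman} fails, see \ocite{MU75} and \ocite{LM}. These works leave the following question.

\begin{CP}
Among the sequences covered by Berman's theorem, which have a running maximum that can be made eventually equal to that of an i.i.d.\ sequence?
\end{CP}

Our main result is a complete answer. Define
\begin{equation}
 \mathbf{S}(r):=\sum_{n=1}^\infty \frac{r_n^2(\log n)^3}{n}.
\end{equation}
Let $\{X_n'\}_{n=1}^\infty$ be i.i.d.\ standard normal, with running maximum $M_n'$.

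\begin{theorem}\label{main}
Assume \eqref{berman}.
\begin{enumerate}
\item If $\mathbf{S}(r)<\infty$, then for every integer $J\ge1$ there is a coupling of $X$ and $X'$ with the following property. Almost surely, for all large $n$, the $J$ largest values among $X_1,\dots,X_n$ are the same as the $J$ largest values among $X_1',\dots,X_n'$.
\item If $\mathbf{S}(r)=\infty$, then the laws of $\{M_n\}$ and $\{M_n'\}$ are mutually singular on the tail $\sigma$-field. Thus, under every coupling, $M_n\ne M_n'$ infinitely often, almost surely.
\end{enumerate}
\end{theorem}

The correlations may change sign and oscillate, and the spectral measure may be singular. If $r_n\sim(\log n)^{-2}(\log\log n)^{-a}$, then the coupling exists precisely when $a>\frac12$. If $r_n\sim(\log n)^{-a}$ with $1<a\le2$, then $M_n$ and $M_n'$ have the same limit law, and yet a single trajectory tells them apart with certainty. When $\mathbf{S}(r)<\infty$, every almost-sure tail property of i.i.d.\ maxima passes to $X$. Examples are the lower-class test of \ocite{RS} and \ocite{klass}, and the law of the iterated logarithm for the number of records.

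The series has a simple origin. To first order in $r$, the log-likelihood ratio of the two record processes is $\sum_{k<l}r_{l-k}Y_kY_l$, where the $Y_k$'s are martingale differences whose variances are of order $(\log k)/k$. The variance of this quadratic form is of order $\mathbf{S}(r)$. The difficulty is that the likelihood is an orthant probability in very high dimension, and the covariance matrix need not be close to the identity. We handle it by a dimension-free lower bound (Theorem \ref{thm:lik}), which yields both halves of Theorem \ref{main}.

Next we turn to continuous time, and to the lower envelope itself. Let $\{X_t\}_{t\ge0}$ be a continuous stationary Gaussian process with mean zero, variance one, and correlation function $r$. Define
\begin{equation}
 M(t):=\max_{0\le s\le t}X_s,\quad F_t(u):=\P\{M(t)\le u\},\quad
 \mathbf{I}(g):=\int_1^\infty\frac{\log g(t)}{t\,g(t)}\,dt.
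\end{equation}
\ocite{KL} found that $\mathbf{I}$ governs the lower envelope in the OU case. It does so in general, even well inside the range of decay rates where Theorem \ref{main} rules out a coupling.

\begin{theorem}\label{thm:test}
Suppose that
\begin{equation}\label{decay}
 r(t)=O\left(\frac{1}{\log t\,(\log\log t)^2}\right)\qquad(t\to\infty).
\end{equation}
Then for every non-decreasing $g:[1\,,\infty)\to[e\,,\infty)$,
\begin{equation}\label{test}
 \P\left\{F_t(M(t))\le \frac1{g(t)}\text{ for arbitrarily large }t\right\}=
 \begin{cases}0&\text{if }\mathbf{I}(g)<\infty,\\ 1&\text{if }\mathbf{I}(g)=\infty.\end{cases}
\end{equation}
\end{theorem}

Nothing is assumed about $r$ near zero, apart from continuity of the paths. Proposition \ref{sharp} below shows that the rate in \eqref{decay} cannot be relaxed by any factor that tends to infinity. Under the usual local hypothesis, the test locates the lower envelope down to the additive constant.

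\begin{corollary}\label{cor}
Assume \eqref{decay}, and that $r(t)=1-\beta|t|^\alpha+o(|t|^\alpha)$ as $t\to0$, where $\beta>0$ and $0<\alpha\le2$. Let $\mathcal{H}_\alpha$ denote Pickands' constant, and define
\[
 \mathscr{M}(t,u):=(2\log t)^{1/2}u-2\log t-\left(\frac1\alpha-\frac12\right)\log\log t
 -\ln\frac{(2\beta)^{1/\alpha}\mathcal{H}_\alpha}{(4\pi)^{1/2}}.
\]
Then, almost surely,
\begin{equation}
 \liminf_{t\to\infty}\left[\mathscr{M}(t,M(t))+\log\log\log t\right]=0.
\end{equation}
\end{corollary}

Throughout, $\varphi$ and $\Phi$ are the standard normal density and distribution function, $\bP:=1-\Phi$, and $\lambda:=\varphi/\Phi$. The letters $c$ and $C$, without subscripts, denote positive finite constants that may change from line to line.

\section{A Likelihood Inequality for Gaussian Vectors}

Let $(Z_k)_{k\in I}$ be a finite centered Gaussian vector with invertible covariance matrix $R=\mathrm{Id}+H$, where $H$ vanishes on the diagonal. Fix a set $A\subseteq I$, and real numbers $x_k$ ($k\in A$) and $c_k$ ($k\notin A$). Suppose we observe that $Z_k=x_k$ on $A$ and $Z_k\le c_k$ off $A$. The likelihood of this observation, relative to the independent case, is
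\begin{equation}\label{L}
 L:=\frac{f_A(x_A)\,\P\{Z_k\le c_k\text{ for all }k\notin A\mid Z_A=x_A\}}
 {\prod_{k\in A}\varphi(x_k)\prod_{k\notin A}\Phi(c_k)},
\end{equation}
where $f_A$ is the density of $Z_A$. Define vectors $Y,m,\eta,\mu\in\R^I$ by
\begin{equation}\label{Y}\begin{split}
 &Y_k:=x_k\ \ (k\in A),\qquad Y_k:=-\lambda(c_k)\ \ (k\notin A),\qquad m:=HY,\\
 &\eta_A:=-(R_{AA})^{-1}m_A,\qquad \eta_k:=0\ \ (k\notin A),\qquad \mu:=H(Y+\eta).
\end{split}\end{equation}

\begin{theorem}\label{thm:lik}
There is a universal constant $C$ such that, whenever $c_k-|\mu_k|\ge1$ for all $k\notin A$,
\begin{equation}\label{lik}
 \ln L\ge \tfrac12\,Y\cdot HY-\tfrac12\, m_A\cdot (R_{AA})^{-1}m_A
 -C\sum_{k\notin A}\mu_k^2\,c_k\,\varphi(c_k-|\mu_k|).
\end{equation}
\end{theorem}

The proof needs two lemmas. Both concern the function
\begin{equation}
 \theta(t):=\min_{y\in\R}\left\{\tfrac12y^2+\ln\Phi(t-y)\right\}\qquad(t>0).
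\end{equation}

\begin{lemma}\label{theta}
If $b-|x|\ge1$, then
\begin{equation}\label{taylor}
 \theta(b+\lambda(b)-x)\ge\ln\Phi(b)+\tfrac12\lambda(b)^2-x\lambda(b)-Cx^2b\,\varphi(b-|x|).
\end{equation}
In particular, $\theta(b)\ge\ln\Phi(b)-C\varphi(b)^2$ for all $b\ge2$.
\end{lemma}

\begin{proof}
We have $\lambda'(b)=-\lambda(b)(b+\lambda(b))$. Also, $1+\lambda'(b)$ is the variance of a standard normal variable conditioned to lie below $b$. This variance is positive and continuous, and tends to one as $b\to\infty$. Thus $t=b+\lambda(b)$ defines an increasing bijection from $\R$ onto $(0\,,\infty)$. The function minimized in the definition of $\theta(t)$ is convex, and its derivative vanishes at $y=\lambda(b)$. Hence,
\[
 \theta(t)=\tfrac12\lambda(b)^2+\ln\Phi(b),\qquad \theta'(t)=\lambda(b),\qquad
 \theta''(t)=-\frac{t\lambda(b)}{1+\lambda'(b)}.
\]
If $t\ge1$, then $b>0$, because $\lambda(0)<1$. In that case $1+\lambda'(b)\ge c$. Moreover, $t\lambda(b)<1$, so that $\lambda(b)\le2\varphi(t-\lambda(b))\le2e\varphi(t)$. Therefore $|\theta''(t)|\le Ct\varphi(t)$ on $[1\,,\infty)$, where $t\varphi(t)$ is decreasing. Taylor's formula gives \eqref{taylor}. For the last assertion take $x=\lambda(b)$.
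\end{proof}

Let $\gamma$ be the standard Gaussian measure on $\R^d$. The correlation inequality of \ocite{royen} states that $\gamma(K\cap K')\ge\gamma(K)\gamma(K')$ for symmetric convex sets $K$ and $K'$. By induction and integration over level sets,
\begin{equation}\label{royen}
 \int\prod_i h_i\,d\gamma\ge\prod_i\int h_i\,d\gamma
\end{equation}
for any finite family of even log-concave functions. The next lemma is a variant of the inequality of \ocite{NT} for centered convex sets; see also \ocite{MNT}. We deduce it from \eqref{royen} by their device of repeated self-convolution.

\begin{lemma}\label{gci}
Let $K_1,\dots,K_q\subseteq\R^d$ be closed and convex, with $\gamma(K_i)\ge\Phi(t_i)$ and $t_i>0$. Then for every $z\in\R^d$,
\[
 \int_{K_1\cap\dots\cap K_q}e^{z\cdot x}\,\gamma(dx)\ge\exp\left(\theta(t_1)+\dots+\theta(t_q)\right).
\]
\end{lemma}

\begin{proof}
Among all sets of a given Gaussian measure, the integral of $e^{z\cdot x}$ is least over a half-space. Thus,
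\[
 \int_{K_i}e^{z\cdot x}\,\gamma(dx)\ge e^{|z|^2/2}\Phi(t_i-|z|).
\]
The right side is at least $e^{\theta(t_i)}$, and tends to infinity with $|z|$. So the left side attains its minimum $n_i\ge e^{\theta(t_i)}$ at some point $z_i$. The function $f_i(x):=n_i^{-1}e^{z_i\cdot x}\1_{K_i}(x)$ is log-concave, and $f_i\,d\gamma$ is a probability measure with mean zero and a bounded Lebesgue density. It suffices to prove that for all $z$,
\[
 D(z;f):=\int e^{z\cdot x}\prod_if_i(x)\,\gamma(dx)\ge1 .
\]

Define
\[
 (\mathscr{T}f_i)(x):=\int f_i\left(\frac{x+y}{2^{1/2}}\right)f_i\left(\frac{x-y}{2^{1/2}}\right)\gamma(dy).
\]
The integrand is even and log-concave in $y$. Write $D(z;f)^2$ as a double integral, rotate the variables, and apply \eqref{royen} in $y$. This gives $D(z;f)^2\ge D(2^{1/2}z;\mathscr{T}f)$. By Pr\'ekopa's theorem, $\mathscr{T}f_i$ is again log-concave, and so
\[
 D(z;f)^{2^j}\ge D(2^{j/2}z;\mathscr{T}^jf)\qquad(j\ge1).
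\]
Now $\mathscr{T}^jf_i\,d\gamma$ is the law of $2^{-j/2}$ times a sum of $2^j$ independent vectors with law $f_i\,d\gamma$. By the local central limit theorem for bounded densities \cite{BR}*{Theorem 19.1}, its density converges uniformly to a non-degenerate Gaussian density. Hence $\mathscr{T}^jf_i\ge c$ on the unit ball for all large $j$. Since the ball is symmetric, $D(2^{j/2}z;\mathscr{T}^jf)\ge c^q\gamma\{|x|\le1\}$. Take $2^j$-th roots, and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lik}]
Let $\zeta:=Y+\eta$. By \eqref{Y}, $(R\zeta)_k=x_k$ for $k\in A$, whereas $(R\zeta)_k=-\lambda(c_k)+\mu_k$ for $k\notin A$. We translate the density of $Z$ by $R\zeta$, and find that the numerator in \eqref{L} is equal to
\[
 e^{-\zeta\cdot R\zeta/2}f_A(0)\,\E\left[\left. e^{-\zeta\cdot Z};\ Z_k\le c_k+\lambda(c_k)-\mu_k\text{ for all }k\notin A\ \right|\, Z_A=0\right].
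\]
By Hadamard's inequality, $f_A(0)\ge\varphi(0)^{|A|}$. Given $Z_A=0$, the vector $Z$ is centered Gaussian with variances at most one. So Lemmas \ref{gci} and \ref{theta} apply. If $\mathscr{E}$ denotes the last sum in \eqref{lik}, then
\[
 \ln L\ge-\tfrac12|\zeta|^2-\tfrac12\zeta\cdot H\zeta+\tfrac12|Y|^2+\sum_{k\notin A}Y_k\mu_k-C\mathscr{E}.
\]
On $A$ we have $\mu_k=-\eta_k$, so that $\frac12(|Y|^2-|\zeta|^2)=\sum_{k\in A}Y_k\mu_k-\frac12|\eta|^2$. Consequently,
\[
 \ln L+C\mathscr{E}\ge Y\cdot H\zeta-\tfrac12\zeta\cdot H\zeta-\tfrac12|\eta|^2
 =\tfrac12Y\cdot HY-\tfrac12\eta\cdot R\eta .
\]
This is \eqref{lik}.
\end{proof}

\section{The Likelihood of the Records}

In this section and the next we assume \eqref{berman}, and set $r_{-d}:=r_d$. Because $r_n\to0$, the spectral measure of $X$ has no atoms. Hence $X$ is ergodic, its finite-dimensional distributions are non-degenerate, and
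\[
 \rho:=\sup_{d\ge1}|r_d|<1.
\]
Put $\kappa:=(1-\rho)/8$, and fix integers $J\ge1$ and $K\ge0$.

We observe $X$ in a late window of time. Let $N$ be a large integer, and define $N':=\lfloor N^{1/2}\rfloor$, $N_j:=2^jN$, and $n:=N_\nu$, where $\nu\ge1$ may depend on $N$. For $1\le k\le n$ let
\begin{equation}
 Z_k:=X_{N'+k},\qquad p_k:=\frac1{N+k},\qquad u_k:=\bP^{-1}(p_k),\qquad w_k:=u_k^2p_k.
\end{equation}
Note that $u_k^2\sim2\log(N+k)$, uniformly in $k$, as $N\to\infty$. Let $\xi:=(Z_{1-K},\dots,Z_0)$ be the Gram--Schmidt orthonormalization of $X_1,\dots,X_K$, and set $p_k:=u_k:=w_k:=1$ for $k\le0$. (The vector $\xi$ is needed only to prove singularity.) Our index set is $I:=\{1-K,\dots,n\}$, and $R=\mathrm{Id}+H$ is the covariance matrix of $Z$. We write $\P_0$ for the law under which the $Z_k$'s are i.i.d.\ standard normal, and $\F_k:=\sigma(Z_l:l\le k)$.

Set $c_k:=-\infty$ for $k\le0$. For $k\ge1$ we use one of two threshold rules:
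\begin{enumerate}
\item[(I)] $c_k$ is the $J$-th largest of $Z_1,\dots,Z_{k-1}$ and $J$ copies of $u_1$;
\item[(II)] $c_k:=\max(u_k,Z_1,\dots,Z_{k-1})$, and $J=1$.
\end{enumerate}
The \emph{data} consist of the set $A:=\{k\in I:Z_k>c_k\}$ and the values $Z_A$. Under either rule, $c_k$ is determined by the data before time $k$. By induction on $k$, a given value $(A,x_A)$ of the data therefore occurs exactly when $Z_A=x_A$ and $Z_k\le c_k$ off $A$, where the $c_k$'s are computed from $(A,x_A)$. So the density of the $\P$-law of the data with respect to their $\P_0$-law is the quantity $L$ of \eqref{L}. From now on $L$, and the vectors in \eqref{Y}, are evaluated at the data.

Say that $l$ is a \emph{neighbor} of $k$ if $k,l\ge1$ and $0<|k-l|\le p_k^{-\kappa^2}$. In that case $p_l\sim p_k$ and $u_l\sim u_k$, uniformly. Let $\tH_{kl}:=0$ if $l$ is a neighbor of $k$, and $\tH_{kl}:=H_{kl}$ otherwise. Define
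\begin{equation}
 T:=\sum_{l=1}^nY_lh_l,\quad\text{where}\quad h_l:=\sum_{1\le k<l}\tH_{lk}Y_k .
\end{equation}
Finally, we measure the dependence in the window by
\begin{equation}
 \sigma^2:=\sigma^2(N,\nu):=\sum_{j=0}^\nu(j+1)(\log N_j)^2a(N_j),\qquad
 a(\ell):=\frac1\ell\sum_{d=0}^{\ell-1}r_d^2 .
\end{equation}

All limits are taken as $N\to\infty$, and $o_0(1)$ denotes a $[0\,,\infty]$-valued random variable that tends to zero in $\P_0$-probability. Constants may depend on $r$, $J$, and $K$, but not on $N$, $\nu$, or the indices.

\begin{proposition}\label{pr:L}
Suppose $\sigma\le1$ for all large $N$. Under either rule there is a function $\Delta\ge0$ of $Z_1,\dots,Z_n$ such that, for large $N$,
\[
 \ln L\ge T-\Delta-o_0(1),\qquad \E_0T=0,\qquad \E_0[T^2]+\E_0\Delta\le C\sigma^2 .
\]
Here $T$, $\Delta$, and $C$ do not depend on $K$.
\end{proposition}

The proof requires two lemmas. The first is deterministic. It rests on an idea of Wiener: the averages of a non-negative, positive-definite sequence are controlled by its averages at the origin. This is why we need no regularity of $r$. Define
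\[
 V_k:=u_k^2\sum_{l\in I}\tH_{kl}^2w_l\qquad(k\in I).
\]

\begin{lemma}\label{cov}\
\begin{enumerate}
\item[(a)] $\sigma(N,0)\to0$, and $\sigma(N,\nu)\le C\sigma(N,\nu-1)$. If $\mathbf{S}(r)<\infty$, then $\sup_\nu\sigma(N,\nu)\to0$. If $\mathbf{S}(r)=\infty$, then $\sup_\nu\sigma(N,\nu)=\infty$ for every $N$.
\item[(b)] $c\sigma^2\le\sum_{k,l=1}^nr_{k-l}^2w_kw_l\le C\sigma^2$.
\item[(c)] There is a positive $\delta=\delta(N)\to0$ such that $|\tH_{kl}|\le\delta(u_k\vee u_l)^{-2}$ for all $k,l\in I$. If $\sigma\le1$, then $\max_{k\in I}V_k\le C\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D$ be an interval of $\ell$ integers, and cover $D+\{1,\dots,\ell\}$ by two disjoint intervals $D_1,D_2$ of $\ell$ integers. The kernel $r_{k-l}^2$ is positive definite, so the Cauchy--Schwarz inequality gives
\[
 \ell\sum_{d\in D}r_d^2\le\sum_{l=1}^\ell\sum_{k\in D_1\cup D_2}r_{k-l}^2\le2\sum_{k,l=1}^\ell r_{k-l}^2\le4\ell^2a(\ell).
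\]
That is,
\begin{equation}\label{wiener}
 \sum_{d\in D}r_d^2\le4\ell a(\ell).
\end{equation}

In particular $a(2\ell)\le4a(\ell)$, whence $\sigma(N,\nu)\le C\sigma(N,\nu-1)$. By \eqref{berman}, $\sigma(N,0)\to0$. Put $b_0:=a(N)$, and $b_j:=N_j^{-1}\sum_{N_{j-1}\le d<N_j}r_d^2$ for $j\ge1$. Then $a(N_j)=\sum_{i\le j}2^{i-j}b_i$, and so
\begin{equation}\label{sigmab}
 \sigma^2(N,\nu)\asymp\sum_{j=0}^\nu(j+1)(\log N_j)^2b_j .
\end{equation}
We always have $j+1\le C\log N_j$, while $j+1\ge c\log N_j$ once $j\ge\log N$. The rest of (a) follows.

Let $W_l:=w_1+\dots+w_l$, $I_0:=[1\,,N]$, and $I_j:=(N_{j-1}\,,N_j]$. On $I_j$ we have $w_l\asymp(\log N_j)/N_j$. Also, $W_{N_j}\asymp(j+1)\log N_j$. By \eqref{wiener}, for every integer $k$,
\[
 \sum_{l\in I_j}r_{k-l}^2w_l\le Ca(N_j)\log N_j .
\]
Multiply by $w_k$, and sum over $1\le k\le N_j$ and then over $j$. By symmetry this gives the upper bound in (b). If we multiply by $W_{N_j}$ instead, then we get
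\begin{equation}\label{row}
 \sum_{l=1}^nr_{k-l}^2w_lW_l\le C\sigma^2\qquad\text{for every integer }k.
\end{equation}
If $j\le\nu-1$ and $d$ is one of the lags in the definition of $b_j$, then
\[
 \sum_{k=1}^{N_j}w_kw_{k+d}\ge c\,(j+1)(\log N_j)^2/N_j .
\]
By \eqref{sigmab}, the sum in (b) is at least $c\sigma^2(N,\nu-1)$. Now (a) gives the lower bound.

If $k,l\ge1$ are distinct and $l$ is not a neighbor of $k$, then $N+\max(k,l)\le2|k-l|^{1/\kappa^2}$. If $k\le0<l$, then $|H_{kl}|\le C\sum_{i=1}^K|r_{N'+l-i}|$, and each of these lags is at least $\frac12(N+l)^{1/2}$. Thus the first assertion of (c) follows from \eqref{berman}. Also, \eqref{row} shows that $\sum_{l\ge1}H_{kl}^2w_lW_l\le C\sigma^2$ for all $k\in I$. Split the sum $V_k$ into three parts: $l\le0$; $l\ge1$ and $W_l\le u_k^2/\delta$; and the rest. The result is
\[
 V_k\le K\delta^2+u_k^2\cdot\frac{\delta^2}{u_k^4}\cdot\frac{u_k^2}{\delta}+u_k^2\cdot\frac{\delta}{u_k^2}\cdot C\sigma^2\le C\delta.\qedhere
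\]
\end{proof}

The second lemma deals with the randomness of the thresholds. Let $\Psi(x):=\cosh x-1$.

\begin{lemma}\label{mom}
Under $\P_0$, the $Y_k$'s are martingale differences, and
\begin{equation}\label{onestep}
 \E_0\left[\left.Y_k^2e^{|Y_k|/u_k}\,\right|\F_{k-1}\right]\le Cu_k^2\left(p_k+\bP(c_k)\right).
\end{equation}
Moreover, there are random variables $\Gamma_k\ge1$ such that for all $k,l\in I$:
\begin{enumerate}
\item[(a)] $\bP(c_k)\le p_k\Gamma_k$ and $\E_0[e^{c\Gamma_k}]\le C$;
\item[(b)] $\E_0[\Gamma_k;\,l\in A]\le Cp_l$;
\item[(c)] $\E_0[\Gamma_k\Psi(\sum_ia_iY_i)]\le C\sum_ia_i^2w_i$ for all real $a_i$ that satisfy $\max_i|a_i|u_i\le\frac12$ and $\sum_ia_i^2w_i\le c$;
\item[(d)] $\E_0[\Gamma_k(\sum_ia_iY_i)^2]\le C\sum_ia_i^2w_i$ for all real $a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean of a standard normal variable conditioned to lie below $b$ is $-\lambda(b)$. Hence $\E_0[Y_k\,|\,\F_{k-1}]=0$. The bound \eqref{onestep} is trivial for $k\le0$. For $k\ge1$, the event $\{Z_k\le c_k\}$ contributes at most $C\varphi(c_k)^2\le C\bP(c_k)$. The event $\{c_k<Z_k\le u_k\}$ contributes at most $eu_k^2\bP(c_k)$, and the remaining event at most $Cu_k^2p_k$.

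For $k\ge1$, let $c_k^{\rm odd}$ be defined as in rule (I), but using only the $Z_i$'s with $i$ odd. Put $\Gamma_k^{\rm odd}:=\max\{1,\bP(c_k^{\rm odd})/p_k\}$, and $\Gamma_k^{\rm odd}:=1$ for $k\le0$. Define $\Gamma_k^{\rm even}$ likewise, and let $\Gamma_k$ be the smaller of the two. Under either rule, $\bP(c_k)\le p_k\Gamma_k$. If $k\le N$, then $\Gamma_k^{\rm odd}\le2$. If $k>N$ and $\Gamma^{\rm odd}_k>t\ge1$, then fewer than $J$ successes occur in at least $k/3$ independent trials with success probability $tp_k$. This has probability at most $Ce^{-ct}$. So $\Gamma_k^{\rm odd}$, and likewise $\Gamma_k^{\rm even}$, has a bounded exponential moment. This proves (a).

Let $\mathscr{O}$ be the $\sigma$-field generated by all $Z_i$ with $i$ odd. If $l$ is even, then $\P_0(l\in A\,|\,\mathscr{O})\le p_l\Gamma_l^{\rm odd}$. Hence $\E_0[\Gamma_k;l\in A]\le p_l\E_0[\Gamma_k^{\rm odd}\Gamma_l^{\rm odd}]\le Cp_l$. Odd $l$ are handled in the same way, and (b) follows.

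Since $\Psi(x+y)\le\frac12\Psi(2x)+\frac12\Psi(2y)$, it is enough in (c) to bound $\E_0[\Gamma_k^{\rm odd}\Psi(2U)]$, where $U:=\sum_{i\text{ even}}a_iY_i$. Given $\mathscr{O}$, the even-indexed $Y_i$'s are still martingale differences that satisfy \eqref{onestep}. From $e^x\le1+x+x^2e^{|x|}$, and then from convexity, we obtain
\[
 \E_0[\Psi(2U)\,|\,\mathscr{O}]\le\exp\Big(C\sum_ia_i^2w_i\Gamma_i^{\rm odd}\Big)-1
 \le C\sum_ia_i^2w_i\,\Gamma_i^{\rm odd}e^{Cv\Gamma_i^{\rm odd}},
\]
where $v:=\sum_ia_i^2w_i$. This proves (c) when $v$ is small enough. Part (d) follows by scaling, because $\Psi(x)\ge x^2/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:L}]
We estimate the three terms in \eqref{lik} in turn. By Lemma \ref{cov},
\begin{equation}\label{small}
 \sum_{k,l\in I}H_{kl}^2w_kp_l\le\frac{C\sigma^2}{u_1^2}+2\sum_{k\le0}V_k=o(1).
\end{equation}
We also note that
\begin{equation}\label{near}
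 \sum_{l\ge1}\ \sum_{k\ge1:\ |k-l|\le p_l^{-\kappa^2}}w_kw_l\le C\sum_{l\ge1}u_l^4p_l^{2-\kappa^2}=o(1).
\end{equation}

\emph{The first term.} By orthogonality and Lemma \ref{mom}, every real array $(a_{lk})$ satisfies
\[
 \E_0\Big[\Big(\sum_lY_l\sum_{k<l}a_{lk}Y_k\Big)^2\Big]\le C\sum_{k<l}a_{lk}^2w_kw_l .
\]
Thus $\E_0[T^2]\le C\sigma^2$. The difference $\frac12Y\cdot HY-T$ involves only pairs $k<l$ such that $k\le0$ or $k$ is a neighbor of $l$. By Lemma \ref{cov}(c) and \eqref{near}, it tends to zero in $L^2(\P_0)$.

\emph{The second term.} Lemma \ref{mom}(a,b) gives
\begin{equation}\label{pairs}
 \P_0\{k\in A,\ l\in A\}\le Cp_kp_l\qquad(k\ne l).
\end{equation}
By \eqref{small}, the Hilbert--Schmidt norm of $H_{AA}$ is $o_0(1)$. Write $m_k=m_k^-+m_k^+$, where the two parts collect the terms $H_{kl}Y_l$ with $l<k$ and $l>k$, respectively. Then,
\begin{align*}
 \E_0[(m_k^-)^2;k\in A]&\le p_k\E_0[\Gamma_k(m_k^-)^2]\le Cp_k\sum_{l<k}H_{kl}^2w_l,\\
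 \E_0[(m_k^+)^2;k\in A]&\le C\sum_{l>k}H_{kl}^2w_l\,\E_0[\Gamma_l;k\in A]\le Cp_k\sum_{l>k}H_{kl}^2w_l .
\end{align*}
By \eqref{small} again, $|m_A|=o_0(1)$. Hence $|\eta|$ and $m_A\cdot(R_{AA})^{-1}m_A$ are $o_0(1)$.

\emph{The third term.} For $k\ge1$ define
\[
 \tilde m_k:=\sum_{l\ge1}\tH_{kl}Y_l,\qquad q_k^2:=\sum_{l\in A}\tH_{kl}^2,\qquad
 e_k:=(1+|\xi|)q_k+p_k^{1/2}.
\]
We claim that, with $\P_0$-probability tending to one, $|\eta|\le1$ and the following hold for all $1\le k\le n$:
\begin{enumerate}
\item[(i)] $Z_k\le(1+\kappa)u_k$ and $(1-\kappa)u_k\le c_k\le(1+\kappa)u_k$;
\item[(ii)] at most one neighbor of $k$ lies in $A$;
\item[(iii)] $|\tilde m_k|\le\kappa u_k$;
\item[(iv)] $u_ke_k\le1$.
\end{enumerate}
Indeed, $\bP((1+\kappa)u_k)\le p_k^{1+\kappa}$, and these numbers have sum $o(1)$. This gives both upper bounds in (i). If $c_k<(1-\kappa)u_k$, then $\Gamma_k\ge p_k^{-\kappa}$, so Lemma \ref{mom}(a) gives the lower bound. By \eqref{pairs}, (ii) fails at $k$ with probability at most $Cp_k^{2-2\kappa^2}$. By Lemma \ref{cov}(c), we can apply Lemma \ref{mom}(c) to any fixed multiple of $u_k\tilde m_k$. The multiple $2/\kappa$ shows that (iii) fails at $k$ with probability at most $C/\Psi(2u_k^2)\le Cp_k^2$.

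It remains to verify (iv). If $l\in A$ and $l\ge1$, then $Z_l$ is among the $J$ largest of $Z_1,\dots,Z_l$. For an i.i.d.\ sequence these events are independent, with probabilities $\min(1,J/l)$. So the number of them that occur up to time $t$ is almost surely $O(\log t)$. Since $u_l^2\ge\log l$, it follows that
\[
 \Theta:=\sup_{s\ge1}s^{-1}\#\{l\in A:u_l^2\le s\}
\]
is bounded in $\P_0$-probability. We sum over dyadic ranges of $u_l^2/u_k^2$ to find that
\[
 u_k^2q_k^2\le\delta^2\sum_{l\in A}\frac{u_k^2}{(u_k\vee u_l)^4}\le5\Theta\delta^2 .
\]
This implies (iv), and the claim is proved.

We work on the event just described. Let $k\notin A$, and consider $\mu_k=\sum_lH_{kl}(Y_l+\eta_l)$. The indices that are not neighbors of $k$ contribute $\tilde m_k$, up to an error of at most $(|\xi|+|\eta|)q_k$. By (i), the neighbors outside $A$ contribute at most $p_k^{(1-\kappa)^2-\kappa^2+o(1)}\le p_k^{1/2}$ in absolute value. A neighbor $l\in A$, if there is one, contributes at most $\rho((1+\kappa)u_l+1)$. Altogether,
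\[
 |\mu_k|\le(\rho+3\kappa)u_k,\qquad\text{and so}\qquad c_k-|\mu_k|\ge4\kappa u_k\ge1.
\]
Thus Theorem \ref{thm:lik} applies. Let $B_k:=\mu_k^2c_k\varphi(c_k-|\mu_k|)$.

If $k$ has a neighbor in $A$, then $B_k\le2u_k^3\varphi(4\kappa u_k)\le p_k^{2\kappa^2}$. The probability that $k$ has such a neighbor is at most $Cp_k^{1-\kappa^2}$. So the sum of these $B_k$'s is $o_0(1)$.

Otherwise, $|\mu_k-\tilde m_k|\le e_k$. Since $\varphi(b)\le Cb\bP(b)$ for $b\ge1$, we have
\[
 B_k\le C\bP(c_k)(c_k\mu_k)^2e^{c_k|\mu_k|}\le C\bP(c_k)\Psi(4u_k\mu_k)
 \le C\bP(c_k)\left[\Psi(8u_k\tilde m_k)+u_k^2e_k^2\right],
\]
with universal constants. By Lemma \ref{mom}(a,b) and \eqref{small},
\[
 \E_0\sum_{k\ge1}\bP(c_k)u_k^2(q_k^2+p_k)\le C\sum_{k,l}H_{kl}^2w_kp_l+C\sum_{k\ge1}w_kp_k=o(1).
\]
So the terms with $e_k^2$ have sum $o_0(1)$. What is left is a universal multiple of $\sum_{k\ge1}\bP(c_k)\Psi(8u_k\tilde m_k)$, which we take as $\Delta$. By Lemmas \ref{mom}(c) and \ref{cov}(b), $\E_0\Delta\le C\sum_{k,l\ge1}\tH_{kl}^2w_kw_l\le C\sigma^2$. Neither $T$ nor $\Delta$ involves $\xi$, so the bounds on their moments hold with the constants for $K=0$.
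\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The Convergent Case}
Suppose $\mathbf{S}(r)<\infty$, and use rule (I) with $K=0$. By Proposition \ref{pr:L}, the total variation distance between the two laws of the data is
\[
 \E_0[(1-L)_+]\le\E_0\min\{1,|T|+\Delta+o_0(1)\}\le C\sigma+o(1).
\]
By Lemma \ref{cov}(a), this tends to zero for every choice of $\nu=\nu(N)$, and therefore uniformly in $\nu$. Consequently, the distance between the laws of the data over the infinite window ($n=\infty$) tends to zero as $N\to\infty$.

Let $\mathbf{M}_k$ be the ordered vector of the $J$ largest values among $X_1,\dots,X_k$. The data determine the $J$ largest among $Z_1,\dots,Z_k$ and $J$ copies of $u_1$. By ergodicity, $\limsup_kX_k=\infty$ a.s., so these values form the vector $\mathbf{M}_{N'+k}$ for all large $k$. The same is true in the independent case. Hence, for every $N$, each tail event of $\{\mathbf{M}_k\}$ agrees with an event about the data, almost surely under both laws. It follows that the two laws of $\{\mathbf{M}_k\}$ coincide on the tail $\sigma$-field.

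A theorem of \ocite{goldstein} states that two random sequences in a Polish space can be coupled to be eventually equal, almost surely, if and only if their laws coincide on the tail $\sigma$-field; see also \ocite{thorisson}*{Chapter 4}. We apply it to $\{\mathbf{M}_k\}$, and extend the coupling to $X$ and $X'$ by means of regular conditional distributions. This proves part (1).

\subsection{The Divergent Case}
Now we use rule (II). The error $\Delta$ is of order $\sigma^2$, and the next lemma shows that the fluctuations of $T$ are of order $\sigma$.

\begin{lemma}\label{fluct}
Under rule \textup{(II)}, if $\sigma\le1$, then
\[
 \E_0[T^2]\ge c\sigma^2-o(1)\quad\text{and}\quad \E_0[T^4]\le C\sigma^4+o(1).
\]
\end{lemma}

\begin{proof}
We may take $K=0$. Fix $l$, and let $u^*:=\bP^{-1}(p_l/2)$ and $\Omega:=\{Z_k\le u^*\text{ for all }k<l\}$. Then $\P_0(\Omega)\ge1/e$, and $\E_0[Y_l^2\,|\,\F_{l-1}]\ge w_l/2$ on $\Omega$. Given $\Omega$, the variables $Z_1,\dots,Z_{l-1}$ are i.i.d.\ with mean $-\lambda(u^*)$, and $c_k\le u^*$ for $k<l$. Therefore the variables $Y_k+\lambda(u^*)$, $k<l$, are martingale differences under $\P_0(\,\cdot\,|\,\Omega)$. The $k$-th of them exceeds $u_k$ on the event $\{Z_1,\dots,Z_{k-1}\le u_k<Z_k\}$, whose conditional probability is at least $(p_k-p_l/2)/e\ge p_k/(2e)$. Hence,
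\[
 \E_0[Y_l^2h_l^2]\ge cw_l\,\mathrm{Var}_0(h_l\,|\,\Omega)\ge c\sum_{k<l}\tH_{lk}^2w_kw_l .
\]
Sum over $l$, and apply Lemma \ref{cov}(b) and \eqref{near}, to get the first bound.

For the second we use Rosenthal's inequality for martingale differences $d_k$ in a Hilbert space \cite{pinelis}*{Theorem 4.1}:
\[
 \E\Big|\sum_kd_k\Big|^4\le C\,\E\Big(\sum_k\E[|d_k|^2\,|\,\F_{k-1}]\Big)^2+C\sum_k\E|d_k|^4 .
\]
Under rule (II), $\bP(c_k)\le p_k$. By \eqref{onestep}, the conditional second and fourth moments of $Y_k$ are at most $Cw_k$ and $Cu_k^2w_k$. Thus,
\begin{equation}\label{T4}
 \E_0[T^4]\le C\,\E_0\Big(\sum_lw_lh_l^2\Big)^2+C\sum_lp_lu_l^4\,\E_0[h_l^4].
\end{equation}
The same inequality and Lemma \ref{cov}(c) give $u_l^4\E_0[h_l^4]\le C(V_l^2+\delta^2V_l)\le C\delta V_l$. Since $\sum_lp_lV_l\le C\sigma^2$, the last sum in \eqref{T4} is $o(1)$.

Next, $\sum_lw_lh_l^2=|\sum_kY_kv_k|^2$, where $v_k$ is the vector with coordinates $w_l^{1/2}\tH_{lk}\1_{\{l>k\}}$. If $l>k$ and $k$ is not a neighbor of $l$, then $l$ is not a neighbor of $k$. So $u_k^2|v_k|^2\le V_k$. By Rosenthal's inequality once more, the first term on the right of \eqref{T4} is at most $C(\sum_kp_kV_k)^2+C\sum_kp_kV_k^2\le C\sigma^4+o(1)$.
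\end{proof}

Suppose $\mathbf{S}(r)=\infty$, and let $\e>0$ be small. For large $N$, let $\nu$ be the least integer such that $\sigma(N,\nu)\ge\e$. By Lemma \ref{cov}(a), $\nu\ge1$ and $\e\le\sigma\le C\e\le1$. Since $\E_0T=0$, H\"older's inequality and Lemma \ref{fluct} give
\[
 2\E_0[T_+]=\E_0|T|\ge(\E_0[T^2])^{3/2}(\E_0[T^4])^{-1/2}\ge c\e
\]
for large $N$. By the Paley--Zygmund inequality, there is a constant $\tau>0$, independent of $\e$, such that the event $E_N:=\{T\ge\tau\e\}$ satisfies $\P_0(E_N)\ge\tau$ for large $N$.

Let $K$ be arbitrary, and let $\Xi\subseteq\R^K$ be a Borel set. The vector $\xi$ is standard normal under both laws, and is independent of $(T,\Delta)$ under $\P_0$. By Proposition \ref{pr:L},
\begin{align*}
 \P(E_N\cap\{\xi\in\Xi\})&\ge\E_0\left[e^{\tau\e-\Delta};\ E_N\cap\{\xi\in\Xi\}\right]-o(1)\\
 &\ge\P\{\xi\in\Xi\}\left[\P_0(E_N)+\tau^2\e-C\e^2\right]-o(1).
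\end{align*}
Here $\tau$ and $C$ do not depend on $K$. Fix $\e$ so small that $\vartheta:=\tau^2\e-C\e^2>0$.

Choose a subsequence along which $\P_0(E_N)$ converges to some $q$, and $\1_{E_N}$ converges weakly in $L^2(\P)$ to some $f$. The preceding display shows that $\E[f\,|\,X_1,\dots,X_K]\ge q+\vartheta$ for every $K$. Hence $f\ge q+\vartheta$ a.s. Pass to a further subsequence $\{N(i)\}$ whose windows are disjoint, and which satisfies $\sum_iN(i)^{-1/2}<\infty$. By the Banach--Saks theorem, we can also arrange that the averages $j^{-1}\sum_{i\le j}\1_{E_{N(i)}}$ converge to $f$ in $L^2(\P)$. Then the event
\begin{equation}\label{sing}
 \Big\{\limsup_{j\to\infty}\frac1j\sum_{i=1}^j\1_{E_{N(i)}}>q\Big\}
\end{equation}
has probability one for $X$. For an i.i.d.\ sequence the events $E_{N(i)}$ are independent, and \eqref{sing} has probability zero by the strong law of large numbers.

Finally, $E_N$ is determined by the variables $Z_k\vee c_k$ ($1\le k\le n$). These are equal to $u_k\vee M_{N'+k}$ unless $M_{N'}>u_1$. That event has probability at most $N'p_1\le N^{-1/2}$ under both laws. By the Borel--Cantelli lemma, \eqref{sing} agrees almost surely, under both laws, with a tail event of $\{M_k\}$. This proves part (2).\qed

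\section{An Integral Test for Gaussian Processes}

We return to continuous time. We use the inequalities of Slepian and Ehrhard, and the Gaussian isoperimetric inequality; see \ocite{lifshits}. The last two imply that $\Phi^{-1}\circ F_t$ is concave on $(0\,,\infty)$, with slope at least one. Also, $\ln F_t$ is concave. In particular, $F_t$ is continuous and strictly increasing on $(0\,,\infty)$.

Following \ocite{MU75}, we use Slepian's inequality to replace distant correlations by a common normal factor. Suppose that $U_1,\dots,U_k$ are compact sets, that $0\le\rho_i<1$, and that $r(s-s')\le(\rho_i\rho_j)^{1/2}$ whenever $s\in U_i$, $s'\in U_j$, and $i\ne j$. Let $F_{U_i}$ be the distribution function of $\max_{U_i}X$, and let $Z$ be standard normal. Then,
\begin{equation}\label{slepian}
 \P\left\{\max_{U_i}X\le v_i\text{ for all }i\right\}\le
 \E\prod_{i=1}^kF_{U_i}\bigg(\frac{v_i-\rho_i^{1/2}Z}{(1-\rho_i)^{1/2}}\bigg).
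\end{equation}
Indeed, compare $X$ on $U_i$ with $(1-\rho_i)^{1/2}X^{(i)}+\rho_i^{1/2}Z$, where the $X^{(i)}$'s are copies of $X$ that are independent of each other and of $Z$.

Say that $X$ is \emph{$B$-regular at $t$} if $\E M(1)\le B$ and
\[
 \rho(t):=\sup_{s\ge t^{1/32}}|r(s)|\le\frac{B}{\log t\,(\log\log t)^2}.
\]
Under \eqref{decay}, this holds for some $B$ and all large $t$. In this section, constants and the meaning of ``large'' depend only on $B$. If $X$ is $B$-regular at a large $t$, then
\begin{equation}\label{crude}
 1-F_s(v)\le(s+1)e^{-(v-B)^2/2}\quad(v\ge B),\qquad F_t\big((\log t)^{1/2}\big)\le2t^{-1/2}.
\end{equation}
The first bound is Gaussian concentration. For the second, apply \eqref{slepian} to single points at spacing $t^{1/32}$. This gives the upper bound $\bP((\log t)^{1/2})+\Phi(1.1(\log t)^{1/2})^{t^{0.9}}$, which suffices.

Call $(t,u)$ \emph{admissible} if $t$ is large, $X$ is $B$-regular at $t$, and
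\[
 \Lambda:=-\ln F_t(u)\in\left[\tfrac12\log\log t\,,\,3\log\log t\right].
\]
We derive Theorem \ref{thm:test} from two lemmas. The first estimates lower-tail probabilities up to a bounded factor.

\begin{lemma}\label{step1}
Let $(t,u)$ be admissible, and $0<s\le t$.
\begin{enumerate}
\item[(a)] $|\ln F_s(u+x)+\Lambda s/t|\le C$ for $0\le x\le(\log t)^{-3/4}$.
\item[(b)] If $(s,u')$ is admissible too, then
\[
 \P\{M(s)\le u',\ M(t)\le u\}\le CF_s(u')\,e^{-\Lambda(1-s/t)}.
\]
\item[(c)] $F_t(u-x)\le F_t(u)\exp(-\frac14x\Lambda(\log t)^{1/2})$ for $x\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell:=t^{1/16}$, $p(v):=1-F_\ell(v)$, $G:=\Phi^{-1}\circ F_\ell$, and $\Lambda^*:=tp(u)/\ell$. By \eqref{crude},
\[
 (\log t)^{1/2}\le u\le2(\log t)^{1/2},\qquad G(u/2)\ge0,\qquad p(u)\le t^{-1/3}.
\]
Since $F_\ell\le\Phi$, it follows that $\frac12(\log t)^{1/2}\le G(u)\le u$. By concavity, $G(u+y)\le G(u)+2y$ for $y\ge0$. Because $\varphi(b)\le(b+1)\bP(b)$ for $b\geq 0$, we obtain
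\begin{equation}\label{slope}
 p(u+y)\ge p(u)(1-4uy_+)\qquad(y\in\R).
\end{equation}

Cover $[0\,,s]$ by $\lceil s/\ell\rceil$ intervals of length $\ell$. Apply Lemma \ref{gci}, with $z=0$, to finite subsets of these intervals, and pass to the limit. By Lemma \ref{theta}, and since $\varphi(b)^2\le C\bP(b)^{3/2}$ for $b\ge2$,
\begin{equation}\label{lower}
 -\ln F_s(v)\le\lceil s/\ell\rceil\,p(v)\left(1+Ct^{-1/6}\right)\qquad(v\ge u).
\end{equation}
In particular, $\Lambda^*\ge\Lambda-1$.

In the other direction, an interval of length $s$ contains $k:=\lfloor s/(\ell+\ell^{1/2})\rfloor$ blocks of length $\ell$, each preceded by a gap of length $\ell^{1/2}=t^{1/32}$. If $\Lambda^\circ:=\min(\Lambda^*,2\Lambda)$, then $kp(u)\ge\Lambda^\circ s/t-1$. In \eqref{slepian}, give each block the parameter $\rho(t)$ and the level $u+x$, with $x$ as in (a). By regularity,
\[
 \frac{u+x-\rho(t)^{1/2}Z}{(1-\rho(t))^{1/2}}\le u+\frac{C(1+|Z|)}{u\Lambda}.
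\]
By \eqref{slope}, the product of the corresponding $k$ factors is at most
\begin{equation}\label{upper}
 \exp\left(-kp(u)\left[1-\frac{C(1+|Z|)}{\Lambda}\right]_+\right)
 \le\exp\left(-\frac{\Lambda^\circ s}{t}+C(1+|Z|)\right).
\end{equation}
Take expectations, with $s=t$ and $x=0$, to see that $\Lambda^\circ\le\Lambda+C$. As $\Lambda$ is large, $\Lambda^\circ=\Lambda^*=\Lambda+O(1)$. Now (a) follows from \eqref{lower} and \eqref{upper}.

For (b), place the blocks that belong to $(s,u')$ in $[0\,,s]$, and those that belong to $(t,u)$ in $[s\,,t]$. Correlations between the two families are at most $\rho(t)\le(\rho(s)\rho(t))^{1/2}$. So \eqref{slepian} applies to their union, and we use \eqref{upper} for each family.

For (c), let $y:=2(\log t)^{-1/2}$. Then $p(u+y)\le\bP(G(u)+y)\le p(u)e^{-yG(u)}\le p(u)/e$. By \eqref{lower}, $\ln F_t(u+y)-\ln F_t(u)\ge\Lambda/2$. The concavity of $\ln F_t$ finishes the proof.
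\end{proof}

We use the sequence $t_j:=\exp(j/\log j)$ of \ocite{erdos}. Note that $\ln(t_{j+1}/t_j)\sim1/\log j\sim1/\log\log t_j$.

\begin{lemma}\label{step2}
Suppose that $j$ is large, $t_j\le s\le t\le t_{j+1}$, $y\ge\log t_j$, and $X$ is $B$-regular at $t$. Then,
\[
 \P\left\{F_v(M(v))\le\frac1y\text{ for some }v\in[s\,,t]\right\}\le\frac Cy+\frac C{(\log t_j)^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $y\le(\log t_j)^2$. Choose $u$ with $F_t(u)=1/y$. Since $F_t(M(s))\le F_v(M(v))$ for $v\in[s\,,t]$, the event implies that $M(s)\le u$. Apply Lemma \ref{step1}(a), and note that $\Lambda(1-s/t)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
By monotonicity, $\mathbf{I}(g)\ge\log t\cdot\log(g(t))/g(t)$ for $t\geq e$. So if $g(t)\le\log t$ for arbitrarily large $t$, then $\mathbf{I}(g)$ and $\mathbf{I}(g\vee\log)$ are both infinite. Thus we may assume that $g(t)\ge\log t$ for all large $t$. We compare $g$ with $g\wedge\log^2$ to see that $\mathbf{I}(g)<\infty$ if and only if $\sum_j1/g(t_j)<\infty$. The convergent case now follows from Lemma \ref{step2} and the Borel--Cantelli lemma.

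Suppose $\mathbf{I}(g)=\infty$. From here on we keep only the large indices $j$ with $g(t_j)\le(\log t_j)^2$. The series still diverges. Let $C_0$ be the constant in Lemma \ref{step1}(a), and define $v_j$, $\Lambda_j$, and $E_j$ by
\[
 F_{t_j}(v_j)=e^{-\Lambda_j}=\frac{e^{-C_0}}{g(t_j)},\qquad E_j:=\{M(t_j)\le v_j\}.
\]
Then $(t_j,v_j)$ is admissible, and $\sum_j\P(E_j)=\infty$. With $x_j:=(\log t_j)^{-3/4}$,
\begin{equation}\label{slack}
 F_{t_j}(v_j+x_j)\le1/g(t_j).
\end{equation}

Let $i<j$. If $t_j\ge\Lambda_jt_i$, then Lemma \ref{step1}(b) gives $\P(E_i\cap E_j)\le C\P(E_i)\P(E_j)$. For fixed $i$ there are $O((\log i)^2)$ other values of $j$, and each satisfies $\Lambda_j(1-t_i/t_j)\ge c\min(j-i,\log i)$. So the sum of $\P(E_i\cap E_j)$ over those values is at most $C\P(E_i)$. By the second-moment form of the Borel--Cantelli lemma \cite{KS}, infinitely many of the $E_j$'s occur with positive probability. Therefore, with positive probability,
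\[
 \chi:=\liminf_{j\to\infty}\frac{M(t_j)-v_j}{x_j}\le0.
\]

By \eqref{slack}, it remains to show that $\chi$ is almost surely constant. Let $U$ be a finite linear combination of values of $X$, and let $h(s):=\E[UX_s]$. Then $h(s)=O(1/\log s)$. By \eqref{crude} and the Borel--Cantelli lemma along the powers of two, $M(t)-M(t^{1/16})\to\infty$ a.s. So replacing $X$ by $X+h$ changes $M(t)$ by $O(1/\log t)$, and leaves $\chi$ unchanged. By the Cameron--Martin formula, $\E[f(\chi)e^U]=\E[f(\chi)]\,\E[e^U]$ for all bounded Borel $f$. The variables $e^U$ span a dense subspace of the square-integrable functions of $X$. Hence $\chi$ is constant.
\end{proof}

\section{Epilogue}

\subsection{The Lower Envelope in Pickands' Setting}
First we prove Corollary \ref{cor}. Under its hypotheses,
\begin{equation}\label{gumbel}
 \lim_{t\to\infty}\P\{\mathscr{M}(t,M(t))\le x\}=\exp(-e^{-x})\qquad(x\in\R);
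\end{equation}
see \ocite{LLR}*{Theorem 12.3.5}. Let $(t,u)$ be admissible, let $y$ be a large constant, and put $s:=yt/\Lambda$. By Lemma \ref{step1}(a), $-\ln F_s(u)=y+O(1)$. So \eqref{gumbel} gives $\mathscr{M}(s,u)=-\ln y+O(1/y)+o(1)$ as $t\to\infty$. In particular, $u=(2\log t)^{1/2}(1+O(\log\log t/\log t))$. From the definition of $\mathscr{M}$ we then get
\[
 \mathscr{M}(t,u)=\mathscr{M}(s,u)-\ln(t/s)+o(1)=-\ln\Lambda+O(1/y)+o(1).
\]
Since $y$ is arbitrary, $\mathscr{M}(t,u)=-\ln\Lambda+o(1)$. Thus, for $1\le a\le2$, the inequality $F_t(M(t))\le(\log t)^{-a}$ takes the form
\[
 \mathscr{M}(t,M(t))+\log\log\log t\le-\ln a+o(1).
\]
By Theorem \ref{thm:test}, this occurs at arbitrarily large times if $a=1$, and fails eventually if $a>1$. The corollary follows.\qed

The lower bound of \ocite{pickands}, and his conjecture that it is sharp, concern the term in $\log\log t$. Corollary \ref{cor} supplies the next two terms. It applies in particular to $X_t=e^{-ht}W(e^t)$, where $W$ is a fractional Brownian motion of index $h\in(0\,,1)$. In that case $\alpha=2h$ and $\beta=\frac12$, and $r$ decays exponentially. So the Darling--Erd\H{o}s constant $c_2=1$ of \ocite{KL} is the same for $\max_{1\le s\le n}W(s)/s^h$, with the centering of \eqref{gumbel}, whatever the value of $h$.

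\subsection{The Rate of Decay Is Optimal}

\begin{proposition}\label{sharp}
Let $\omega(t)\to\infty$. There is a continuous stationary Gaussian process such that $0\le r(t)\le\omega(t)/(\log t\,(\log\log t)^2)$ for all large $t$, and a non-decreasing $g$ with $\mathbf{I}(g)=\infty$, for which the probability in \eqref{test} is zero.
\end{proposition}

\begin{proof}
Let $S_0,S_1,\dots$ be independent, continuous, centered, stationary Gaussian processes with correlation function $(1-|t|)_+$. On $[0\,,1]$ their Cameron--Martin space contains the constants, so that $\pi_i:=\P\{\max_{[0,1]}S_i\le-i-1\}>0$. We will choose numbers $\omega_i\ge1$ first, and then a rapidly increasing sequence $1=T_0<T_1<\cdots$. Define
\[
 X_t:=\sum_{i=0}^\infty\rho_i^{1/2}S_i(t/T_i),\qquad
 \rho_i:=\frac{\omega_i}{\log T_i\,(\log\log T_i)^2}\quad(i\ge1),
\]
where $\rho_0:=1-\sum_{i\ge1}\rho_i$. If the $T_i$'s grow fast enough, then $\rho_i\le4^{-i}$ and $\sum_{j>i}\rho_j\le\rho_i/\omega_i$ for $i\geq1$. In that case $X$ is continuous. Also, $0\le r\le2\rho_i$ on $[T_{i-1}\,,T_i]$, which gives the required bound on $r$ once $\omega\ge2\omega_i$ on $[T_{i-1}\,,\infty)$. Let $g$ be equal to $g_i:=\log T_i\cdot\log\log T_i$ on $[T_{i-1}\,,T_i)$. The $i$-th of these intervals contributes $1+o(1)$ to $\mathbf{I}(g)$, so $\mathbf{I}(g)=\infty$.

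Fix $i\ge2$, and write $X_t=(1-\rho_i)^{1/2}\tilde X_t+\rho_i^{1/2}S_i(t/T_i)$. Let $\tilde M$ and $\tilde F$ refer to $\tilde X$. This process is $B_i$-regular throughout $[T_{i-1}\,,T_i]$, where $B_i:=C(1+\omega_1+\dots+\omega_{i-1})$ and $C$ is universal. We sum the bounds of Lemma \ref{step2}. If $T_{i-1}$ is large enough, then for $T\le T_i$ and $y\ge\log T_i$,
\begin{equation}\label{sum}
 \P\left\{\tilde F_t(\tilde M(t))\le\frac1y\text{ for some }t\in[T_{i-1}\,,T]\right\}
 \le\frac{C_i\log T\cdot\log\log T}{y}+\frac1{i^2}.
\end{equation}
The constant $C_i\ge1$ depends only on $\omega_1,\dots,\omega_{i-1}$. So we can set $\omega_1:=1$ and $\e_i:=\pi_i/(C_ii^2)$, and choose $\omega_i$ recursively so that $\exp(-\frac14(\omega_i\e_i)^{1/2})\le\e_i$.

By independence, for $t\le T_i$ and all $v$,
\[
 F_t(v)\ge\pi_i\,\tilde F_t\bigg(\frac{v+(i+1)\rho_i^{1/2}}{(1-\rho_i)^{1/2}}\bigg).
\]
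Suppose that $\min_{[0,1]}S_i\ge-i$, and that $F_t(M(t))\le1/g_i$ for some $t\in[T_{i-1}\,,T_i]$. Then $M(t)\ge(1-\rho_i)^{1/2}\tilde M(t)-i\rho_i^{1/2}$, and therefore
\begin{equation}\label{shifted}
 \tilde F_t\big(\tilde M(t)+\rho_i^{1/2}\big)\le\frac1{\pi_ig_i}.
\end{equation}
By \eqref{sum}, this happens for some $t\le T_i^{\e_i}$ with probability at most $2/i^2$.

Now let $T_i^{\e_i}\le t\le T_i$. If $T_i$ is large, then the level $u$ with $\tilde F_t(u)=1/(\pi_ig_i)$ is admissible for $\tilde X$, and has $\Lambda\ge\log\log T_i$. By Lemma \ref{step1}(c), \eqref{shifted} implies that
\[
 \tilde F_t(\tilde M(t))\le\frac{\exp(-\frac14(\omega_i\e_i)^{1/2})}{\pi_ig_i}\le\frac{\e_i}{\pi_ig_i}.
\]
By \eqref{sum}, this too happens with probability at most $2/i^2$. Finally, $\sum_i\P\{\min_{[0,1]}S_i<-i\}<\infty$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Two Open Problems}
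We have not determined when the coupling exists if \eqref{berman} fails. Nor have we constructed an exact coupling in continuous time. The obstacle is that prescribing the maximum over an interval is not a convex constraint, so Lemma \ref{gci} does not apply directly to the intervals that contain a record.

\end{document}
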